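\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Mod}{\mathrm{Mod}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Capping, alternating braids and the AMU conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detcherry and Kalfagianni proved that a surface of genus $g$ with $n$ boundary components has infinitely many non-conjugate pseudo-Anosov mapping classes satisfying the conjecture of Andersen, Masbaum and Ueno, provided that $g\geqslant n\geqslant 3$, or $n=2$ and $g\geqslant 3$. We give a short direct proof, based on the trace of one $2\times 2$ matrix and on Thurston's construction of pseudo-Anosov maps. It works for all $g\geqslant 2$ and $n\geqslant 1$, and gives infinite order at every odd level $r\geqslant 7$.

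We also reprove, by a substitution in braid words, their theorem on hyperbolic fibered links whose Turaev-Viro invariants grow exponentially.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\Sigma_{g,n}$ be a compact, connected, oriented surface of genus $g$ with $n$ boundary components, and let $\Mod(\Sigma)$ be its mapping class group relative to the boundary. Fix an odd integer $r\geqslant 3$, and put $\zeta=e^{i\pi/r}$ and $U_r=\{0,2,\ldots,r-3\}$. To each coloring $c$ of the boundary components by elements of $U_r$, the $SO(3)$-TQFT of \cite{BHMV} with parameter $\zeta$ assigns a projective representation
$$\rho_{r,c}:\Mod(\Sigma)\longrightarrow \mathbb{P}\mathrm{Aut}(RT_r(\Sigma,c)).$$
Andersen, Masbaum and Ueno predicted that these representations detect pseudo-Anosov classes.

\begin{conjecture}[AMU conjecture \cite{AMU}]
If $f\in\Mod(\Sigma)$ is pseudo-Anosov, then for every sufficiently large odd $r$ there is a coloring $c$ for which $\rho_{r,c}(f)$ has infinite order.
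\end{conjecture}

The conjecture is known for $\Sigma_{0,4}$ \cite{AMU} and $\Sigma_{1,1}$ \cite{San}. March\'e and Santharoubane \cite{MS} found the first examples in genus at least two. Infinite families on a fixed surface of such genus were first obtained by Detcherry and Kalfagianni \cite{DK}, from the Turaev-Viro invariants $TV_r$ at $q=e^{2i\pi/r}$. Their method later gave infinite families on $\Sigma_{g,1}$ for $g\geqslant 9$ \cite{DKcosets} and on $\Sigma_{g,4}$ for $g\geqslant 3$ \cite{Kumar}, as well as examples on $\Sigma_{g,1}$ in every positive genus \cite{KM}. Recently, Detcherry \cite{Det} treated the derived subgroup of the Johnson kernel by an arithmetic argument, which applies to prime levels.

The aim of this paper is to simplify the proofs of \cite{DK}. That paper approaches the conjecture through three theorems, which we state with their original numbers. Write $M_f$ for the mapping torus of $f$, and set
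$$lTV(M)=\liminf_{r\to\infty,\ r\ \mathrm{odd}}\frac{2\pi}{r}\log|TV_r(M)|.$$

\begin{theorem}\label{criterion}
A pseudo-Anosov class $f$ with $lTV(M_f)>0$ satisfies the AMU conjecture.
\end{theorem}

The proof of this criterion in \cite{DK} is already short. We include it for completeness, and claim nothing new about it. The work in \cite{DK} lies in the next two theorems.

\begin{theorem}\label{links}
Every link $L\subset S^3$ with $lTV(S^3\setminus L)>0$ is a sublink of hyperbolic fibered links $L'$ that have $lTV(S^3\setminus L')>0$ and fibers of arbitrarily large genus. The monodromies of these links satisfy the AMU conjecture.
\end{theorem}

In \cite{DK}, the link is first enlarged to a hyperbolic one. Stallings's homogenization \cite{Sta} is then steered by means of the holonomy representation, and essential tori are excluded case by case. We replace each letter of a braid word by three letters, so that the braid becomes alternating. Classical theorems of Menasco and Stallings then apply directly. The idea of adding components to reach an alternating, hence hyperbolic, link is due to Blair \cite{Blair}. Doing this within closed braids gives the fibration as well.

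The main result is the existence of infinite families on a fixed surface. We prove it in the following stronger form, where $0$ denotes the coloring that vanishes on every boundary component.

\begin{theorem}\label{main}
Let $g\geqslant 2$ and $n\geqslant 1$. There are infinitely many pseudo-Anosov classes $f\in\Mod(\Sigma_{g,n})$ such that $\rho_{r,0}(f)$ has infinite order for every odd $r\geqslant 7$, and such that no two of them have conjugate non-zero powers. In particular, they are pairwise non-conjugate and satisfy the AMU conjecture.
\end{theorem}

The statement in \cite{DK} assumes $g\geqslant n\geqslant 3$, or $n=2$ and $g\geqslant 3$, and gives no explicit bound on the level. Its proof combines Theorem \ref{criterion} with the asymptotics of $TV_r$ for the figure-eight knot \cite{DKY}, a Dehn filling inequality \cite{DKnorm}, a family of hyperbolic fibered links, Stallings twists, and a theorem of Long and Morton that rests on hyperbolic Dehn surgery.

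Our proof uses none of these. The representation $\rho_{r,0}$ depends only on the mapping class obtained by capping the boundary with disks, and a pseudo-Anosov class can become reducible when capped. We write down products of Dehn twists that are pseudo-Anosov by Thurston's construction and that, once capped, preserve a one-holed torus. On that torus a two-dimensional representation shows that the order is infinite. Unlike the examples of \cite{DK}, ours are not claimed to be monodromies of links in $S^3$.

Two ingredients have earlier sources. Detecting infiniteness on a small subsurface goes back to Funar \cite{Funar} and Masbaum \cite{Mas}. The AMU conjecture for the two-dimensional representation of the one-holed torus was known to Masbaum, and Santharoubane \cite{San} proved it in every fixed dimension. We derive the single case we need directly from the braid relation.

Section \ref{sec:tqft} lists the standard TQFT facts that we use. Theorems \ref{criterion}, \ref{links} and \ref{main} are proved in Sections \ref{sec:growth}, \ref{sec:braids} and \ref{sec:capping} respectively. A reader interested only in Theorem \ref{main} can go from Theorem \ref{tqft} straight to Section \ref{sec:capping}.

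\section{Background on quantum representations}\label{sec:tqft}

\subsection{Bases, cutting and capping}
We write $\tau_a$ for the Dehn twist along a simple closed curve $a$. For a closed surface we drop $c$ from the notation. Capping the boundary of $\Sigma$ with disks gives a closed surface $\widehat\Sigma$ and a homomorphism $f\mapsto\widehat f$ from $\Mod(\Sigma)$ to $\Mod(\widehat\Sigma)$. A triple $(i,j,k)$ of colors is \emph{admissible} if
$$|i-j|\leqslant k\leqslant i+j \quad\text{and}\quad i+j+k\leqslant 2r-4.$$

\begin{theorem}[\cite{BHMV}]\label{tqft}
The quantum representations have the following properties.
\begin{enumerate}
\item A pants decomposition of $\Sigma$ gives a basis of $RT_r(\Sigma,c)$. It is indexed by the $U_r$-colorings of the decomposition curves which, together with $c$, are admissible around each pair of pants. Up to an overall scalar, the twist along a decomposition curve or boundary curve multiplies each basis vector by $\zeta^{j(j+2)}$, where $j$ is the color of that curve.

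\item If a curve cuts a closed surface $S$ into two pieces $T$ and $S'$, then
$$RT_r(S)=\bigoplus_{j\in U_r}RT_r(T,j)\otimes RT_r(S',j).$$
For $h\in\Mod(T)$ and $h'\in\Mod(S')$, the class $hh'$ preserves each summand, and acts on it projectively as $\rho_{r,j}(h)\otimes\rho_{r,j}(h')$.

\item We have $RT_r(\Sigma,0)=RT_r(\widehat\Sigma)$ and $\rho_{r,0}(f)=\rho_r(\widehat f\,)$.
\end{enumerate}
\end{theorem}

By (1), there is $d=d(\Sigma)$ with $\dim RT_r(\Sigma,c)\leqslant r^d$ for all $r$ and $c$. This also holds for the closed torus, whose space has dimension $(r-1)/2$.

\subsection{Traces and Turaev-Viro invariants}
For a colored banded link $(L,c)$ in a closed oriented $3$-manifold $N$, let $RT_r(N,(L,c))$ be the Reshetikhin-Turaev invariant. Erasing a component of color $0$ does not change it.

Each $\rho_{r,c}(f)$ has a lift that preserves a non-degenerate Hermitian form. For this lift,
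\begin{equation}\label{trace}
|\Tr\,\rho_{r,c}(f)|=|RT_r(M_{\widehat f},(L,c))|,
\end{equation}
where $L$ is the link traced out by the centers of the capping disks \cite{BHMV}. Note that $M_f$ is the exterior of $L$ in $M_{\widehat f}$.

\begin{theorem}[\cite{Rob, BP}; see \cite{DKY} for the $SO(3)$ case]\label{tv}
For a possibly empty banded link $L$ in a closed oriented $3$-manifold $N$,
$$TV_r(N\setminus L)=\sum_c|RT_r(N,(L,c))|^2,$$
where $c$ runs over the $U_r$-colorings of $L$.
\end{theorem}

This is the identity $TV_r=\|RT_r\|^2$, written in the standard orthonormal basis of the space of the boundary tori. Some authors normalize $TV_r$ with a further positive factor independent of $r$, which does not affect $lTV$.

\section{The exponential growth criterion}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{criterion}, following \cite{DK}]
Let $r$ be a level at which $\rho_{r,c}(f)$ has finite order for every $c$. The lift in \eqref{trace} has a scalar power, and its determinant has modulus $1$. So all its eigenvalues have modulus $1$, and its trace has modulus at most $r^d$. By Theorem \ref{tv} and \eqref{trace},
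$$TV_r(M_f)=\sum_c|\Tr\,\rho_{r,c}(f)|^2\leqslant r^{n+2d}.$$
If $lTV(M_f)>0$, this inequality holds for only finitely many odd $r$.
\end{proof}

\section{An alternating version of Stallings's homogenization}\label{sec:braids}

\subsection{Two classical theorems}
A link diagram in $S^2$ is \emph{prime} if every circle that meets it transversely in two non-crossing points bounds a disk containing no crossing.

\begin{theorem}[Menasco \cite{Men}]\label{menasco}
A link with a connected, prime, alternating diagram is either hyperbolic or a $(2,q)$-torus link.
\end{theorem}

\begin{theorem}[Stallings \cite{Sta}]\label{stallings}
Take a braid word of length $\ell$ on $p$ strands in which every generator occurs, and each generator always occurs with the same sign. Its closure is a fibered link, whose fiber has Euler characteristic $p-\ell$.
\end{theorem}

\subsection{The substitution}
Present a link $L$ as the closure of a braid word $w$ on $s\geqslant 3$ strands. In the braid group on $2s-1$ strands, put
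$$x_j=\sigma_{2j-1},\qquad y_j=\sigma_{2j}^{-1}\qquad(1\leqslant j\leqslant s-1).$$
Let $w'$ be the word obtained from $w$ by the substitution
$$\sigma_j\longmapsto y_jx_jy_j,\qquad \sigma_j^{-1}\longmapsto x_jy_jx_j.$$
For $k\geqslant 2$, let $L_k$ be the closure of
$$w'\,\big(x_1^2\,y_1^2\,x_2^2\,y_2^2\cdots x_{s-1}^2\,y_{s-1}^2\big)^k.$$

\begin{lemma}\label{augment}
The link $L_k$ contains $L$ as a sublink, and is hyperbolic and fibered. The genus of its fiber tends to infinity with $k$.
\end{lemma}

\begin{proof}
Each three-letter block exchanges the strands in positions $2j-1$ and $2j+1$, and returns the strand in position $2j$ to its place. The two exchanged strands cross once, at the middle letter. So deleting the even strands turns $y_jx_jy_j$ into $\sigma_j$ and $x_jy_jx_j$ into $\sigma_j^{-1}$. It also turns $x_j^2$ and $y_j^2$ into the trivial braid. Hence $L_k$ consists of $L$ and $s-1$ further components.

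Every generator occurs, the odd ones with positive sign and the even ones with negative sign. Thus the diagram is connected and alternating. By Theorem \ref{stallings}, $L_k$ is fibered, and the Euler characteristic of the fiber tends to $-\infty$ with $k$. The number of components does not depend on $k$, so the genus tends to infinity.

To see that the diagram is prime, it suffices to show that no two regions share two edges. Draw the closed braid along concentric circles. Besides the innermost and outermost regions, there is one region for each angular interval between cyclically consecutive occurrences of a generator $\sigma_i$. The innermost and outermost regions share exactly one edge with each of their neighbors. Any other two neighbors correspond to an interval $I$ for some $\sigma_{i-1}$ and an interval $J$ for $\sigma_i$, and they share one edge for each component of $I\cap J$. If there were two components, then $I\cup J$ would be the whole circle. All occurrences of $\sigma_{i-1}$ would then lie in $J$, which contains no occurrence of $\sigma_i$. This is impossible: as $k\geqslant 2$, the word contains generators with indices $i-1,\,i,\,i-1,\,i$, in that order.

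Finally, $L_k$ has at least three components, so it is not a $(2,q)$-torus link. By Theorem \ref{menasco} it is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{links}]
Take $L'=L_k$. In the sum of Theorem \ref{tv} for $L_k$, keep only the colorings that vanish on the added components. What remains is the sum for $L$. Hence $lTV(S^3\setminus L_k)\geqslant lTV(S^3\setminus L)>0$. Since $L_k$ is hyperbolic its monodromy is pseudo-Anosov, and Theorem \ref{criterion} applies.
\end{proof}

\section{Capping and infinite families of mapping classes}\label{sec:capping}

\subsection{A trace on the one-holed torus}

\begin{lemma}\label{torus}
Let $a,b$ be simple closed curves meeting once in a one-holed torus $T$, and let $r\geqslant 7$ be odd. Then $RT_r(T,r-5)$ has dimension $2$, and $\rho_{r,r-5}(\tau_a\tau_b^{-1})$ has a lift to $\mathrm{SL}_2(\C)$ with trace $1+2\cos(2\pi/r)>2$. In particular, its two eigenvalues have different moduli.
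\end{lemma}

\begin{proof}
Apply Theorem \ref{tqft}(1) to the pants decomposition given by $a$. The triple $(j,j,r-5)$ is admissible exactly when $r-5\leqslant 2j\leqslant r+1$. Four consecutive integers satisfy this, and they all lie between $0$ and $r-3$. Two of them are even, say $j_0$ and $j_0+2$, with $2j_0\in\{r-5,r-3\}$. So the dimension is $2$, and the eigenvalues of $\tau_a$ have ratio
$$\zeta^{(j_0+2)(j_0+4)-j_0(j_0+2)}=\zeta^{4j_0+8}=\zeta^{\pm2}.$$
Hence $\tau_a$ lifts to a matrix $X\in\mathrm{SL}_2(\C)$ with eigenvalues $\zeta,\zeta^{-1}$ and trace $t=2\cos(\pi/r)$. Since $\tau_b$ is conjugate to $\tau_a$, it lifts to a matrix $Y\in\mathrm{SL}_2(\C)$ with the same trace.

The braid relation $\tau_a\tau_b\tau_a=\tau_b\tau_a\tau_b$ gives $(XY)X(XY)^{-1}=\pm Y$. The sign is $+$ because $t\neq0$, so $XYX=YXY$. Put $z=\Tr(XY)$. By the Cayley-Hamilton theorem, $(XY)^2=zXY-I$ and $Y^{-1}=tI-Y$. Therefore
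$$XYX=(XY)^2Y^{-1}=zX+Y-tI,\qquad\text{and likewise}\qquad YXY=zY+X-tI.$$
Subtracting, we get $(z-1)(X-Y)=0$.

The class $(\tau_a\tau_b)^6$ is the twist along $\partial T$, which acts as a scalar. If $X=Y$, then $X^{12}$ is scalar, so $\zeta^{24}=1$ and $r$ divides $12$, which is false. Thus $z=1$, and
$$\Tr(XY^{-1})=t\,\Tr(X)-z=t^2-1=1+2\cos(2\pi/r).$$
This exceeds $2$ because $r>6$.
\end{proof}

\subsection{A filling system of curves}
A family of curves \emph{fills} $\Sigma$ if every essential, non-peripheral simple closed curve has positive geometric intersection number with one of its members. We use Thurston's construction in the following form. As usual, a class is called pseudo-Anosov if it is so when the boundary components are viewed as punctures.

\begin{theorem}[Thurston \cite{Thu}; see also {\cite[Section 14.1]{FM}}]\label{thurston}
Let $\alpha_1,\ldots,\alpha_p$ and $\beta_1,\ldots,\beta_q$ be two families of disjoint, essential, non-peripheral simple closed curves, with parallel copies allowed, which together fill $\Sigma$. Let $Q$ be the matrix of intersection numbers $i(\alpha_j,\beta_l)$, and let $\mu$ be the largest eigenvalue of $Q^{T}Q$. Then
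$$\tau_{\alpha_1}\cdots\tau_{\alpha_p}\,\tau_{\beta_1}^{-1}\cdots\tau_{\beta_q}^{-1}$$
is pseudo-Anosov, and its stretch factor $\lambda$ satisfies $\lambda+\lambda^{-1}=2+\mu$.
\end{theorem}

Fix $g\geqslant2$ and $n\geqslant1$. Let $S$ be a closed surface of genus $g$, cut by a curve $\gamma$ into a one-holed torus $T$ and a surface $S'$ of genus $g-1$. In $T$, choose curves $a,b$ meeting once. In $S'$, choose a chain $e_1,\ldots,e_{2g-2}$, so that consecutive curves meet once and all other pairs are disjoint. Then $T$ is a regular neighborhood of $a\cup b$, and $S'$ is a regular neighborhood of the chain. So the complement of these $2g$ curves in $S$ is an open annulus.

Let $\delta$ be an arc crossing this annulus from $b$ to $e_1$, and put $k=\lceil n/2\rceil$. Push a thin finger of $b$ along $\delta$, and let its tip cross $e_1$ at $2k$ points. Explicitly, take a small chart in $S'$ in which $e_1$ is the $x$-axis and the finger arrives from below, and let the tip be the graph
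$$y=\sin x,\qquad -\pi/2\leqslant x\leqslant 2k\pi-\pi/2.$$
Call the resulting curve $b'$. It is isotopic to $b$ in $S$, and it misses $e_2,\ldots,e_{2g-2}$.

The complement of $a\cup b'\cup e_1\cup\cdots\cup e_{2g-2}$ consists of the $2k-1$ bigons between the graph and the axis, and one open disk $D$, which comes from slitting the annulus along $\delta$. The disk $D$ is not a bigon, since it has four corners at the point $a\cap b'$.

Remove a small open disk from each bigon. If $n$ is even, remove one more from $D\setminus\gamma$. We obtain a surface $\Sigma=\Sigma_{g,n}$ with $\widehat\Sigma=S$. In $\Sigma$, every complementary region is a disk with at most one hole, and every bigon has a hole. By the bigon criterion \cite[Section 1.2]{FM}, the curves $a,b',e_1,\ldots,e_{2g-2}$ are in minimal position, and so they fill $\Sigma$.

\subsection{The mapping classes}
For $m\geqslant1$, define
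$$f_m=\big(\tau_\gamma^m\,\tau_a\,\tau_{e_1}\tau_{e_3}\cdots\tau_{e_{2g-3}}\big)\big(\tau_{b'}^{-1}\,\tau_{e_2}^{-1}\tau_{e_4}^{-1}\cdots\tau_{e_{2g-2}}^{-1}\big)\in\Mod(\Sigma).$$

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The classes $f_m$ are pseudo-Anosov.}
The curves within each bracket are disjoint, and together they fill. Theorem \ref{thurston}, with $m$ parallel copies of $\gamma$, shows that $f_m$ is pseudo-Anosov. Let $\lambda_m$ be its stretch factor. The curve $\gamma$ misses $a$ and all the $e_i$, so filling forces $i(\gamma,b')\geqslant1$. The diagonal entry of the symmetric matrix $Q^TQ$ corresponding to $b'$ is therefore at least $m$. Hence $\mu\geqslant m$, and $\lambda_m\to\infty$.

\smallskip
\emph{Their images have infinite order.}
Let $r\geqslant 7$ be odd. Since $b'$ is isotopic to $b$ in $S$, we have
$$\widehat f_m=\tau_a\tau_b^{-1}\,h_m\qquad\text{with } h_m \text{ supported in } S'.$$
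By Theorem \ref{tqft}(2) and (3), $\rho_{r,0}(f_m)$ preserves the summand
$$RT_r(T,r-5)\otimes RT_r(S',r-5),$$
and acts on it as $\rho_{r,r-5}(\tau_a\tau_b^{-1})\otimes\rho_{r,r-5}(h_m)$.

The second factor of this summand is non-zero. For $g=2$ this follows from Lemma \ref{torus}. For $g\geqslant3$, choose a pants decomposition of $S'$ in which one pair of pants is bounded by $\gamma$, the boundary of a one-holed torus, and a third curve. Color the first two by $r-5$, the curve inside that torus by the color $j_0$ from the proof of Lemma \ref{torus}, and all remaining curves by $0$. This coloring is admissible.

By Lemma \ref{torus}, any lift of $\rho_{r,0}(f_m)$ therefore has two eigenvalues of different moduli. No non-zero power of it is scalar, so $\rho_{r,0}(f_m)$ has infinite order.

\smallskip
\emph{Infinitely many are distinct up to conjugation and powers.}
As $\gamma$ separates $S$, all the $\widehat f_m$ act on $H_1(S)$ by the same symplectic matrix. This matrix and its inverse have the same spectral radius $R$. We have $R>1$, because $\tau_a\tau_b^{-1}$ has trace $3$ on $H_1(T)$.

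Suppose that $f_m^{\,p}$ is conjugate to $f_l^{\,q}$, with $p,q\neq0$. Comparing spectral radii gives $R^{|p|}=R^{|q|}$, so $|p|=|q|$. Comparing stretch factors then gives $\lambda_m=\lambda_l$. Since $\lambda_m\to\infty$, infinitely many $f_m$ have pairwise distinct stretch factors, and these form the required family.
\end{proof}

\end{document}
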